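\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sq}{sq}

\begin{document}

\title[Energy measures of incompressible flows]{A characterization of the energy measures of incompressible flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an Euler flow $u\in L^rL^\infty$ in $\R^N$, Shvydkoy proved that the limit of $|u(t)|^2dx$ at the final time vanishes on sets of dimension below $N-\frac{2}{r-1}$. We replace this bound by a stronger integral condition and prove its converse. The condition characterizes the energy measures of unforced weak solutions with local energy equality. For $N\ge3$, the countable sums of such measures are exactly the energy measures of smooth solutions with an arbitrarily small force in $L^1L^2$. With such forces the dimension bound is also attained for the Navier--Stokes system, for every $r<2$. In particular, a forced Leray--Hopf solution can focus all of its energy at a point and lose it at the first blow-up time.
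\end{abstract}

\maketitle

\section{Introduction}

An incompressible fluid in $\R^N$ with viscosity $\nu\ge0$ obeys the system
\begin{equation}\label{nse}
u_t+u\cdot\n u+\n p=\nu\Delta u+f,\qquad \n\cdot u=0 .
\end{equation}
We take the force to be divergence-free and in $L^1([0,T);L^2)$, so that the energy stays bounded. The pressure is then $p=R_iR_j(u_iu_j)$, where $R_i$ are the Riesz transforms. A solution is \emph{regular} if $u\in C([0,T);H^s)$ for some $s>\frac N2+1$. Regular solutions satisfy the local energy equality
\begin{equation}\label{locen}
\begin{split}
\frac{d}{dt}\int|u|^2\sigma\,dx={}&\int(|u|^2+2p)u\cdot\n\sigma\,dx+2\int f\cdot u\,\sigma\,dx\\
&+\nu\int(|u|^2\Delta\sigma-2|\n u|^2\sigma)\,dx
\end{split}
\end{equation}
for all $\sigma\in C_0^\infty(\R^N)$. By a \emph{conservative weak solution} we mean a distributional solution $u\in L^\infty L^2\cap L^1L^\infty$, with $\nu=0$ and $f=0$, which satisfies \eqref{locen} in the sense of distributions. For these solutions a null set of times is always discarded.

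The \emph{energy measure} $\E_T$ on an open set $\Omega$ is the weak limit of $|u(t)|^2dx$ as $t\to T$. Its concentration dimension is
\[
d_T=\inf\{\dim_{\mathcal H}S:\ \E_T(S)>0\}.
\]
Both notions are due to Shvydkoy \cite{shv}. His main theorem says that a regular unforced Euler flow in $L^rL^\infty(\Omega)$, $r\ge1+\frac2N$, has
\begin{equation}\label{dim}
d_T\ge N-\frac{2}{r-1},
\end{equation}
and that $\E_T$ has no atoms. Leslie and Shvydkoy \cite{ls} sharpened this to the bound $\E_T(B_\rho(x))\le C\rho^{N-2/(r-1)}$. They also treated $L^qL^p$ classes and viscous flows, and proved the energy equality for three-dimensional Navier--Stokes solutions with $\|u(t)\|_\infty\le C(T-t)^{-1/2}$. Chae and Wolf \cite{cw} excluded atoms for Euler flows with $\|\n u(t)\|_\infty\le C(T-t)^{-1}$, and Huang \cite{huang} studied the constraints that an atom imposes on a viscous flow. These results all restrict $\E_T$. They do not say which measures occur, or whether \eqref{dim} is optimal.

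We answer these questions in terms of the quantities
\[
\omega_\mu(\rho)=\sup_x\mu(B_\rho(x)),\qquad
I_r(\mu)=\int_0^1\Big(\frac{\omega_\mu(\rho)}{\rho^N}\Big)^{\frac{r-1}{2}}d\rho ,
\]
where $\mu$ is a finite nonnegative measure and $1<r<\infty$. Let $\M_r$ be the class of finite measures that are countable sums of measures with finite $I_r$. Theorem~\ref{t:nec} shows that $\E_T\in\M_r$, and that $I_r(\E_T)$ is locally finite when $f=0$. The bound of \cite{ls} only makes the integrand $O(1/\rho)$, so this is a strict improvement already in the setting of \cite{shv}. Theorem~\ref{t:suff} is the converse. For Euler flows in $L^rL^\infty(\R^N)$ the two theorems give the following.
\begin{itemize}
\item For $N\ge2$, $\mu$ is the energy measure of a conservative weak solution if and only if $I_r(\mu)<\infty$.
\item For $N\ge3$, $\mu$ is the energy measure of a regular solution with force in $L^1L^2$ if and only if $\mu\in\M_r$. The force can be taken arbitrarily small.
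\end{itemize}
In both classes equality is attained in \eqref{dim}, and atoms occur exactly when $r<1+\frac2N$.

Theorem~\ref{t:ns} shows that \eqref{dim} and the threshold for atoms remain optimal for $\nu>0$, in the whole range $r<2$. It produces Leray--Hopf solutions with $f\in L^1L^2$ that violate the energy equality. Earlier examples of an energy jump, due to Cheskidov and Luo \cite{cl}, have forces in $L^{2-\e}H^{-1}$, a class that does not by itself control the energy.

We do not obtain concentration for solutions that are both regular and unforced. Our forces are smooth for $t<T$, but up to time $T$ they are controlled only in $L^1L^2$. Unforced Euler blow-up from smooth data has recently been reported by OpenAI (see \cite{zheng}) and in \cite{abc}. We do not know whether such a blow-up can concentrate energy, and we make no use of those works.

The regular examples rest on the following mechanism. A rapidly oscillating shear wave with a skewed profile carries energy along its streamlines. Its Reynolds stress becomes a gradient if the wave points in each coordinate direction in turn. We therefore need to change the direction and profile of a wave with a negligible force, which is done in Theorem~\ref{t:trans}. The idea that a small force in $L^1L^2$ can connect parallel flows of equal energy and momentum, by collisions of layers, is due to Shnirelman \cite{shn}, who considered planar flows. We give an explicit construction for $N\ge3$. It also turns the flow, and it has the polynomial bounds needed for viscosity.

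\section{Energy concentration}

\begin{theorem}\label{t:nec}
Let $u$ be a regular solution or a conservative weak solution. Suppose $u\in L^r([0,T);L^\infty(\Omega))$, where $1<r<\infty$, and $r<2$ if $\nu>0$. Then $\E_T$ exists on $\Omega$ and belongs to $\M_r$. If $f=0$, then $I_r(\E_T|_A)<\infty$ for every Borel set $A\subset\Omega$ at positive distance from $\partial\Omega$, including the case $A=\Omega=\R^N$.
\end{theorem}

Fix $0<L<1$ and let $\Omega_L=\{x:B_{8L}(x)\subset\Omega\}$. Define
\begin{gather*}
U(t)=1+\|u(t)\|_{L^\infty(\Omega)}+\sqrt{\frac{\nu}{T-t}},\qquad \rho(t)=\int_t^TU\,d\tau,\\
m(x)=\int_0^T\frac{|f(t,x)|^2}{\|f(t)\|_2}\,dt,
\end{gather*}
with $0/0=0$. Then $U\in L^r(0,T)$ and $m\in L^1(\R^N)$. Let $\sigma$ be a smooth, radially nonincreasing function equal to $1$ on $B_1$ and supported in $B_2$. For $\rho\le L$, let $k_0$ be the largest integer with $2^{k_0}\rho\le L$, and put
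\[
\varphi_\rho(x)=\sum_{k=0}^{k_0}2^{-(N+1)k}\sigma\Big(\frac{x}{2^k\rho}\Big).
\]

\begin{lemma}\label{l:weight}
The measure $\E_T$ exists. There is $C=C(u,L)$ such that for a.e.\ $t$ with $\rho=\rho(t)\le L$, and all $x_0\in\Omega_L$,
\begin{equation}\label{weight}
\varphi_\rho*\E_T(x_0)\le CU(t)^2\rho^N+C\Big(\int_t^T\|f\|_2\,d\tau\Big)\varphi_\rho*m(x_0).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:nec}]
Let $A_n$ be the set of $x\in\Omega_L$ such that $\int_{B_s(x)}m\le n\,\E_T(B_s(x))$ for all $s\le2L$. By the Besicovitch differentiation theorem these sets cover $\E_T$-almost all of $\Omega_L$. If $f=0$, then $A_1=\Omega_L$. So it suffices to show that $\mu=\E_T|_{A_n}$ has finite $I_r$.

Since $\varphi_\rho$ is radially nonincreasing, $\varphi_\rho*m\le n\,\varphi_\rho*\E_T$ on $A_n$. For $t$ beyond some $t_n<T$, the last term of \eqref{weight} is therefore absorbed by the left side. A ball of radius $\rho/2$ that meets $A_n$ lies in a ball of radius $\rho$ centered in $A_n$. Hence $\omega_\mu(\rho(t)/2)\le CU(t)^2\rho(t)^N$. The substitution $d\rho=-U\,dt$ gives
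\[
\int_0^{\rho(t_n)}\Big(\frac{\omega_\mu(\rho/2)}{\rho^N}\Big)^{\frac{r-1}2}d\rho\le C\int_{t_n}^TU^r\,dt<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:weight}]
Take $x_0=0$ and write $E_k=\int|u|^2\sigma(x/2^k\rho)\,dx$ for all $k\ge0$. Let $k\le k_0$ and $R=2^k\rho$. As in \cite{shv,ls}, split $p=p_1+p_2$, where $p_1=R_iR_j(u_iu_j1_{B_{4R}})$. Then $\|p_1\|_2\le CUE_{k+2}^{1/2}$, and for $x\in B_{2R}$,
\[
|p_2(x)-p_2(0)|\le CR\int_{|y|>4R}\frac{|u|^2}{|y|^{N+1}}\,dy\le\frac{C}{R^N}\sum_{j\ge1}2^{-(N+1)j}E_{k+j}.
\]
A constant may be subtracted from $p$ in \eqref{locen}. Thus
\[
\Big|\int(|u|^2+2p)u\cdot\n[\sigma(x/R)]\,dx\Big|\le\frac{CU}{2^k\rho}\sum_{j\ge1}2^{-(N+1)j}E_{k+j}.
\]
The same estimate shows that the right side of \eqref{locen} is in $L^1(0,T)$ for every test function supported in $B_L$. As $L$ and $x_0$ are arbitrary, $\E_T$ exists.

Let $Z=\rho^{N+1}+\int|u|^2\varphi_\rho\,dx$. The energy is bounded and $2^{-k_0}\le2\rho/L$, so $\sum_{k\ge0}2^{-(N+1)k}E_k\le CZ$. Summing \eqref{locen} over $k\le k_0$, we get
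\[
Z'\le C\Big(\frac U\rho+\frac\nu{\rho^2}\Big)Z+2Z^{1/2}\Big(\int|f|^2\varphi_\rho\,dx\Big)^{1/2}.
\]
Keep $\rho=\rho(t)$ fixed. Since $\rho^2\ge4\nu(T-t)$, the integral of $U/\rho+\nu/\rho^2$ over $(t,T)$ is at most $2$. By Gronwall's inequality,
\[
Z(T-)^{1/2}\le CZ(t)^{1/2}+C\int_t^T\Big(\int|f|^2\varphi_\rho\,dx\Big)^{1/2}d\tau .
\]
Now $Z(t)\le CU(t)^2\rho^N$, and the Cauchy--Schwarz inequality in time gives \eqref{weight}.
\end{proof}

We write $S_\rho$ for the $\rho$-neighborhood of a set $S$.

\begin{corollary}\label{c:null}
In the setting of Theorem~\ref{t:nec}, let $d=N-\frac2{r-1}$. A Borel set $S\subset\Omega$ has $\E_T(S)=0$ if
\[
\int_0^1|S_\rho|^{-\frac{r-1}2}\,d\rho=\infty ,
\]
or if $d\ge0$ and $S$ has $\sigma$-finite $\mathcal H^d$-measure.
\end{corollary}

\begin{proof}
It suffices to consider a measure $\mu$ with $I_r(\mu)<\infty$. The first claim follows from $\mu(S)\le C|S_\rho|\rho^{-N}\omega_\mu(\rho)$. Restricting the integral $I_r$ to $[\rho,2\rho]$ shows that $\omega_\mu(\rho)=o(\rho^d)$, which gives the second.
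\end{proof}

\section{Transitions between parallel flows}\label{s:trans}

In this section $N\ge3$, $\T=\R/\Z$ and $0<\e\le\frac12$. Constants depend only on $N$. A quantity is \emph{tame} if it is bounded by $\e^{-C}$. A smooth function is tame if it and each of its derivatives is, with $C$ depending on the order. Put
\[
\|g\|_{[K]}=\sup\Big\{\Big(\frac1{|B|}\int_B|g|^2dx\Big)^{1/2}:\ B\text{ a ball of radius at least }K\Big\}.
\]

Consider a family of pairs $(v,w)$ of vector fields on $\R^N$. We suppress the index of the family, and \emph{every spatial norm includes the supremum over this index}. A \emph{transition} $v\to w$ consists of a duration $t_*$ common to the family and, for each pair, a skew-symmetric matrix field $\Psi$ and a scalar $p$ on $[0,t_*]\times\R^N$. These are smooth in $x$ and piecewise smooth in $t$, and $\Psi$ is continuous. Put
\[
u=\dv\Psi,\qquad f=u_t+u\cdot\n u+\n p ,
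\]
so that $\n\cdot u=0$. Here $f$ need not be divergence-free. The transition has \emph{size} $K\ge1$ if $t_*$, $\|v\|_\infty$, $\|w\|_\infty$, $\|\Psi(t)\|_{C^3}$, $\|\Psi_t(t)\|_{C^1}$ and $\|p(t)\|_{C^1}$ are all at most $K$. Its \emph{cost} is any upper bound for
\[
\|u(0)-v\|_{[K]}+\int_0^{t_*}\|f(t)\|_{[K]}\,dt+\|u(t_*)-w\|_{[K]} .
\]

\begin{theorem}\label{t:trans}
Consider all pairs $\big(G_0(\xi_0\cdot x),G_1(\xi_1\cdot x)\big)$ such that $\e\le|\xi_i|\le1/\e$, the profiles $G_i:\T\to\xi_i^\perp$ have mean zero and Lipschitz constant at most $1/\e$, and
\[
\big|\,\|G_0\|_{L^2(\T)}-\|G_1\|_{L^2(\T)}\big|\le\e .
\]
This family has a transition of tame size and cost $C\e$.
\end{theorem}

\subsection{Four rules}

\emph{(R1) Concatenation.} A chain of $n$ transitions of size $K$ and cost $\e$ gives one of size $CnK^3/\e$ and cost $Cn\e$. Indeed, between consecutive ones interpolate $\Psi$ linearly over a time $\e/K^2$, with $p=0$. On this interval $u_t$ costs $2\e$ and $u\cdot\n u$ costs $C\e$.

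\emph{(R2) Symmetries.} We may apply rigid motions and the scaling $\kappa u(t,x/\kappa)$. These preserve the duration, so they may depend on the index. We may also apply $u(\la t,\la x)$ with a common $\la$. If $\kappa^{\pm1}$ and $\la^{\pm1}$ are tame, a tame size stays tame, and the cost is multiplied by at most $\sup\kappa$. The field $-u(t_*-t)$ gives a transition $-w\to-v$.

\emph{(R3) Potentials.} Suppose $u$ is divergence-free, $u(x+m)=u(x)$, and $\int_0^1u(x+sm)\,ds=0$ for all $x$. Then $Z=\int_0^1s\,u(x+sm)\,ds$ satisfies $m\cdot\n Z=u$ and $\dv Z=0$. Hence $u=\dv(Z\otimes m-m\otimes Z)$. This potential is tame if $u$ and $m$ are.

\emph{(R4) Patching.} Take a transition of size $K$ and cost $\e$. Tile $\R^N$ by cubes $Q$ of side $L\ge8K$, and assign to each a member $(v_Q,w_Q)$ of the family. Let $\chi_Q$ be a cutoff with bounded derivatives, equal to $0$ where $\dist(x,Q^c)\le1$ and to $1$ where $\dist(x,Q^c)\ge2$. Then $\sum\chi_Q\Psi_Q$ and $\sum\chi_Qp_Q$ form a transition $\sum1_Qv_Q\to\sum1_Qw_Q$ of size $CL$ and cost
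\[
C\e+CK^3L^{-1/2}.
\]
Indeed, $\chi_Q\ne1$ only on a fraction $C/L$ of $Q$, and there the velocity and the force are bounded by $CK$ and $CK^2$.

Call a family depending on $\e$ \emph{connected} if for each $\e$ it has a transition of tame size and cost $C\e$. The families in the next three lemmas grow as $\e$ decreases. Replacing $\e$ by a power of $\e$, we may thus apply these lemmas to any tame data, with any cost whose inverse is tame.

\subsection{Square waves}

Let $\sq(\theta)=\operatorname{sign}\sin2\pi\theta$. A \emph{square wave} is a field $a\sq(\xi\cdot x+c)$ with $a\perp\xi$, $|a|\le1/\e$ and $\e\le|\xi|\le1/\e$.

We use two smooth, odd, $1$-periodic functions $\sq_\rho$ and $g_\rho$, bounded by $1$, whose $k$-th derivatives are $O(\rho^{-k})$. The first vanishes on $[-\rho/2,\rho/2]$ and equals $\sq$ outside the $\rho$-neighborhood of $\frac12\Z$. The second satisfies $g_\rho(\theta)=\theta$ for $|\theta|\le\frac12-\rho$. Thus $g_\rho(\theta)\equiv\theta \pmod 1$ outside a fraction $2\rho$ of each period.

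\begin{lemma}\label{l:shear}
The family of pairs of square waves with the same $a$ is connected.
\end{lemma}

\begin{proof}
Let the phases be $\xi\cdot x+c$ and $\xi'\cdot x+c'$. Since $\dim a^\perp\ge2$, we can pass through an intermediate wave and assume that the lines spanned by $\xi$ and $\xi'$ make an angle of at least $\pi/4$. There is then a tame $m$ in their span with $m\cdot\xi=m\cdot\xi'=1$. Put $Y_1=(\xi'-\xi)\cdot x+c'-c$, $Y_2=\xi\cdot x+c$, and
\[
u=a\sq_\rho\big(Y_2+\delta t\,g_\rho(Y_1)\big)-\delta g_\rho(Y_1)\,m,\qquad0\le t\le1/\delta .
\]
Both $Y_1$ and $Y_2+\delta tg_\rho(Y_1)$ are transported by $u$. So $u$ is an exact Euler flow with $p=0$; it is a shear flow of DiPerna and Majda \cite{dm}. Each of its two terms has a potential by (R3). The errors at the two ends are at most $C(|a|\rho^{1/2}+\delta|m|)$. Take $\rho$ and $\delta$ to be large powers of $\e$.
\end{proof}

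The next lemma is the key step. A plane wave on a linear shear is deflected by its own pressure, as in Kelvin's solutions \cite{cc}. We alternate the shear and the wave vector from slab to slab, so that the shear velocity stays small while all the deflections agree.

\begin{lemma}\label{l:turn}
The family of pairs of square waves with amplitudes satisfying $|a|=|a'|$ is connected.
\end{lemma}

\begin{proof}
Split the rotation from $a$ to $a'$ into $\lceil4\e^{-2}\rceil$ equal ones. By (R1) it suffices to perform one of them at cost $C\e^3$. Choose coordinates in which $a=Ae_3$ and $a'$ points along $e_3+\alpha_0e_2$, where $0\le A\le1/\e$ and $0\le\alpha_0\le\e^2$. Then $|a'-A(e_3+\alpha_0e_2)|\le\e^3$. Write $X=(x_1,x_2)$ and $z=x_3$, and regard planar vectors as lying in the span of $e_1,e_2$. Set
\[
\eta=\e^8,\quad\rho=\e^{44},\quad F=A\sq_\eta,\quad s=(-1)^{\lfloor z\rfloor},\quad k=(s,1).
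\]

\emph{Step 1: the pattern.} We construct a tame scalar $\Theta(z,Y)$ and a tame planar field $V(z,Y)$, $Y\in\T^2$. They are $2$-periodic in $z$, have mean zero in $Y_2$, and satisfy $|\Theta|\le A$ and
\begin{gather}
\Theta=F(k\cdot Y),\quad V=0\qquad\text{if }\dist(z,\Z)\ge\eta,\label{pat1}\\
\Theta_z+\dv_YV=0,\qquad
\sup_z\|\mathcal R\|_{L^2(\T^2)}\le CA^2\eta^{-2}\rho^{1/2},\label{pat2}
\end{gather}
where $\mathcal R=\Theta\Theta_z+V\cdot\n_Y\Theta$.

In a layer $\dist(z,\Z)<\eta$ we must pass from $F(Y_2-Y_1)$ to $F(Y_2+Y_1)$, or back. Divide the layer into thirds. In each third we use a monotone parameter $\beta(z)$, constant near the ends, with $|\beta'|\le C/\eta$.

In the middle third take $\Theta=F(Y_2+\beta g_\rho(Y_1))$, with $\beta$ running between $-1$ and $1$, and $V=(0,-\beta'g_\rho(Y_1)\Theta)$. Here \eqref{pat2} holds with $\mathcal R=0$.

In the outer thirds take $\Theta=F(Y_2\pm Y_1)+\beta D$, with $\beta$ running between $0$ and $1$, where
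\[
D=F(Y_2\pm g_\rho(Y_1))-F(Y_2\pm Y_1).
\]
The function $D$ is bounded by $2A$, is supported in $|Y_1-\frac12|\le\rho$, and has mean zero in $Y_2$. Let $\bar D(Y_2)$ be its mean in $Y_1$. Put $Z_1=\int_0^{Y_1}(D-\bar D)$, and let $Z_2$ be the mean-zero primitive of $\bar D$. Then $\dv Z=D$ and $|Z|\le CA\rho$. Take $V=-\beta'Z$. Since $\|D\|_2\le CA\rho^{1/2}$ and $\|\n_Y\Theta\|_2\le CA\eta^{-1}\rho^{-1/2}$, we obtain \eqref{pat2}.

\emph{Step 2: the flow.} Let $h(z)$ be tame and $1$-periodic with mean $1$. We require that $0\le h\le2$, that $h=0$ where $\dist(z,\Z)\le\eta$, and that $\|1-h\|_{L^2(\T)}\le C\eta^{1/2}$. Let $b(z)$ be the $2$-periodic planar field of mean zero with $b'=(sh,1-h)$. By \eqref{pat1},
\begin{equation}\label{align}
k\cdot b'=1,\qquad(e_2-b')\cdot\n_Y\Theta=0,\qquad(e_2-b')\cdot\n_YV=0 .
\end{equation}
For $0\le t\le1/\e$ put $\alpha=\alpha_0\e t$ and $Y=\la(X-\alpha b(z))$. With $\mathcal F$ the mean-zero primitive of $F$, define
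\[
u=\dot\alpha\,b+\Theta(z,Y)(e_3+\alpha e_2)+\la^{-1}V(z,Y),\qquad p=-\la^{-1}\dot\alpha\,h\,\mathcal F(k\cdot Y).
\]
By \eqref{pat2} and \eqref{align}, $u$ is divergence-free. Rule (R3) applies to $\dot\alpha b$ and to $u-\dot\alpha b$. For $D_t=\partial_t+u\cdot\n$ we have
\[
D_tz=\Theta,\qquad D_tY=V+\la\alpha\Theta(e_2-b').
\]
By \eqref{align}, $D_t\Theta=\mathcal R$ and $D_tV=\Theta V_z+V\cdot\n_YV$. Therefore
\begin{align*}
D_tu&=\dot\alpha\Theta(b'+e_2)+\mathcal R(e_3+\alpha e_2)+\la^{-1}D_tV,\\
\n p&=-\dot\alpha h\Theta(k-\alpha e_3)-\la^{-1}\dot\alpha h'\mathcal Fe_3 .
\end{align*}
Since $b'+e_2-hk=2(1-h)e_2$, the force is
\[
f=\dot\alpha\Theta\big(2(1-h)e_2+\alpha he_3\big)+\mathcal R(e_3+\alpha e_2)+\la^{-1}(D_tV-\dot\alpha h'\mathcal Fe_3).
\]
The first term costs $CA\alpha_0(\eta^{1/2}+\alpha_0)\le C\e^3$. The second costs $C\e^{-1}A^2\eta^{-2}\rho^{1/2}\le C\e^3$. The last bracket has a tame bound independent of $\la$, so the third term costs at most $\e^3$ for a large tame $\la$.

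\emph{Step 3: the ends.} Since $k\cdot b'=1$, the initial and final values of $u$ are within $C\e^3$ of the fields given on each slab $j<z<j+1$ by
\[
a\sq(\la k\cdot X)\qquad\text{and}\qquad a'\sq\big(\la(k\cdot X-\alpha_0z)+c_j\big),
\]
for some constants $c_j$. Rescale to $u(t/\la,x/\la)$. These fields become square waves on each cube of a grid of side $\la$. By Lemma~\ref{l:shear} and (R4) we can join them to any prescribed square waves of amplitudes $a$ and $a'$. The size in Lemma~\ref{l:shear} does not depend on $\la$, so this costs $C\e^3$ for a large tame $\la$.
\end{proof}

\subsection{Collisions of layers}

\begin{lemma}\label{l:wall}
The family of pairs of square waves $a\sq(x_1)$, $a'\sq(x_1)$ with $|a|=|a'|$ is connected by a transition whose $\Psi$ and $p$ vanish where $\dist(x_1,\Z)\le1/K$, with $K$ its size.
\end{lemma}

\begin{proof}
We first build an approximate quarter turn of the unit square. Use polar coordinates $(\varrho,\theta)$ about its center, and let $\varrho=R_0(\theta)$ be its boundary. Choose a tame $\frac\pi2$-periodic $R$ with $R_0-2\rho\le R\le R_0-\rho$, where $\rho=\e^4$. The coordinates $I=\varrho^2/R(\theta)^2$ and $\varphi=\frac12\int_0^\theta R^2$ preserve area. In them the quarter turn is $\varphi\mapsto\varphi+c_0$, with $c_0=\frac12\int_0^{\pi/2}R^2$. Take a tame $\chi\in C_0^\infty(0,1)$ equal to $1$ on $[\rho,1-\rho]$. The Hamiltonian $H=c_0\int_I^1\chi$ generates the tame flow
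\[
\Phi_s(I,\varphi)=(I,\varphi+sc_0\chi(I)),\qquad0\le s\le1 .
\]
It is the identity near the boundary, and $\Phi_1$ is the quarter turn outside a set of area $C\rho$. Extend everything periodically, and let $\Theta(s,Y)$ be the transport of $\sq_\rho(Y_1)$ by $\Phi_s$. Then $\Theta(1,Y)=\sq(Y_2)$ outside a set of area $C\rho$ in each cell.

By (R2) assume that $a$ is parallel to $e_3$. With $Y=(x_1,\la x_2)$, put
\[
u=a\,\Theta(\delta t,Y)+\delta\la^{-1}(e_1\partial_2-e_2\partial_1)[H(Y)],\qquad p=0,\qquad0\le t\le1/\delta .
\]
The first term is transported by the second. The force is thus the self-advection of the second term, which is $\delta^2$ times a tame function. For any tame $\la\ge1$, a suitable $\delta$ gives a transition $a\sq(x_1)\to a\sq(\la x_2)$ of cost $C\e$.

The second term has a potential given by $H$. For the first, let $\bar\Theta$ be the mean of $\Theta$ in $x_2$, and use $a\otimes Z-Z\otimes a$ with
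\[
Z=e_1\int_0^{x_1}\bar\Theta+e_2\int_0^{x_2}(\Theta-\bar\Theta).
\]
Both potentials vanish near the planes $x_1\in\Z$, because $\Theta$ and $H$ do and $\Theta$ has mean zero on each cell.

Applying this to $-a'$ and reversing time gives $a'\sq(\la\xi'\cdot x)\to a'\sq(x_1)$ for a unit vector $\xi'\perp a'$. Finally, join $a\sq(x_2)$ to $a'\sq(\xi'\cdot x)$ by Lemma~\ref{l:turn}, apply (R4) with a large tame $L=\la$, and rescale by $\la$. This joins $a\sq(\la x_2)$ to $a'\sq(\la\xi'\cdot x)$, with $\Psi$ and $p$ vanishing within $1/\la$ of the planes. Concatenation preserves the vanishing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:trans}]
Let $n=2\lceil\e^{-2}\rceil$. Replace each $G_i$ by its averages over $n$ equal intervals, at cost $\e$. We claim that each resulting step profile can be joined, in either direction, to a square wave with the same wave vector and the same $L^2$ norm. The amplitudes of the two square waves then differ in length by at most $3\e$, and Lemma~\ref{l:turn} finishes the proof.

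By (R2) assume that the layers are normal to $e_1$ and have thickness $\frac12$. Their velocities $v_1,\dots,v_n\in e_1^\perp$ have sum zero. A \emph{collision} replaces two velocities $(V+a,V-a)$ by $(V+a',V-a')$, where $a'\in e_1^\perp$ and $|a'|=|a|$. It preserves $\sum v_i$ and $\sum|v_i|^2$, so all velocities remain tame.

A collision of adjacent layers is realized as follows. Let $\tilde u$ be the transition of Lemma~\ref{l:wall}, translated and kept only in the periodically repeated slabs occupied by the two layers. Let $\bar v(x_1)$ be the step profile with both velocities replaced by $V$, mollified at a scale below $1/K$ that is a large power of $\e$. Then $\bar v$ is a steady flow with a potential by (R3), and it equals $V$ on the support of $\tilde u$. So the force of $\bar v+\tilde u(t,x-tV)$ is a translate of the force of $\tilde u$. Since $V\perp e_1$, the translation does not affect the end states. Taking $a'=-a$ exchanges two adjacent layers. Hence any collision is a product of $Cn$ adjacent ones.

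Suppose at least three velocities are nonzero. As the sum is zero, two of them have negative scalar product. Call them $v_1,v_2$, and call a third $v_3$. For the pair $(v_1,v_2)$ we have $|V|<|a|$, so the sphere $\{V+a':|a'|=|a|\}$ in $e_1^\perp$ encloses the origin. Since $\dim e_1^\perp\ge2$, a collision makes $v_1$ orthogonal to $v_3$. Then $|v_1-v_3|=|v_1+v_3|$, and a second collision replaces $(v_1,v_3)$ by $(v_1+v_3,0)$. The number of nonzero velocities has decreased.

After $Cn^2$ adjacent collisions we reach $(w,-w,0,\dots,0)$, and one more gives $w$ a prescribed direction. This state depends only on $\sum|v_i|^2$. The square wave reduces to the same state, and the inverse of a collision is a collision. Insert trivial collisions so that their number is the same throughout the family. Perform each at a cost that is a sufficiently large power of $\e$. Then (R1) proves the claim.
\end{proof}

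\section{Flows with a prescribed energy measure}

\begin{theorem}\label{t:suff}
Let $\nu=0$, $1<r<\infty$, and let $\mu$ be a finite measure on $\R^N$.
\begin{itemize}
\item[(a)] If $N\ge2$ and $I_r(\mu)<\infty$, there is a conservative weak solution $u\in L^rL^\infty$ with $\E_T=\mu$.
\item[(b)] If $N\ge3$, $\mu\in\M_r$ and $\eta>0$, there is a solution $u\in C^\infty([0,T);H^\infty)\cap L^rL^\infty$ with $\|f\|_{L^1L^2}<\eta$ and $\E_T=\mu$.
\end{itemize}
\end{theorem}

We may assume $\mu\ne0$. Put $\ell_k=2^{-k}$ and $U_k=(1+\ell_k^{-N}\omega_\mu(\ell_k))^{1/2}$. Since $\omega_\mu$ is monotone,
\begin{equation}\label{sum}
I_r(\mu)<\infty\iff\sum_k\ell_kU_k^{r-1}<\infty .
\end{equation}
In both constructions, stage $k$ takes the energy from an average of $\mu$ at scale $\ell_k$ to one at scale $\ell_{k+1}$. It does so with speed about $U_k$, in time about $\ell_k/U_k$.

\subsection{Case of weak solutions}

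We use the subsolution criterion of De Lellis and Sz\'ekelyhidi \cite{ds}, in the form \cite[Theorem 1.3]{sz}. For a constant subsolution it says the following. \emph{Let $\mathcal O\subset\R\times\R^N$ be a bounded open convex polytope, $V\in\R^N$ and $E>0$. There is a bounded weak Euler solution $v$, with pressure $-\frac EN1_{\mathcal O}$, such that $v=-V$ a.e.\ outside $\mathcal O$ and $|v|^2=|V|^2+E$ a.e.\ in $\mathcal O$.}

A change of frame lets us prescribe the energy flux as well; see \cite{gk} for a general relaxation with flux in two dimensions. Given $\mathcal O$, $E>0$ and $J\in\R^N$, put $V=NJ/2E$ and apply the criterion in the frame moving with velocity $V$. We obtain a weak solution $u$ that vanishes outside $\mathcal O$, with
\[
p=-\tfrac EN1_{\mathcal O},\qquad|u|^2=E1_{\mathcal O}+2V\cdot u,\qquad|u|\le\sqrt E+2|V| .
\]
Then $(|u|^2+2p)u=(1-\frac2N)Eu+2(V\cdot u)u$. The Euler equations give
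\begin{equation}\label{flux}
\partial_t|u|^2+\dv\big((|u|^2+2p)u\big)=\partial_t(E1_{\mathcal O})+\dv(J1_{\mathcal O}).
\end{equation}

We next construct a piecewise constant solution of $E_t+\dv J=0$. At the start of stage $k\ge0$, let $E$ be the mean density of $\mu$ on each half-open dyadic cube of side $\ell_k$. We bisect in the $N$ coordinate directions in turn, allowing time $\ell_k/U_k$ for each.

Consider one box, normalized so that $t,x_1\in[0,1]$ and the initial density is $1$. Suppose its left half must receive the fraction $\theta$ of its mass. The segment from $(t,x_1)=(0,\theta)$ to $(1,\frac12)$ divides the square into two trapezoids, possibly degenerate. Cut each along a diagonal. Let $\Phi$ be affine on each triangle, and equal to $0$, $\theta$, $1$ on the left side, the segment, and the right side respectively. Then $E=\partial_1\Phi$ and $J=-\Phi_te_1$ perform the redistribution, with no flux out of the box. Each triangle has one side on $t=0$ or $t=1$, and another on which $\Phi$ is constant. Hence $0\le E\le2$ and $|J|\le E$.

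In the original variables, $E$ and $J$ are constant on polytopes, and $E\le CU_k^2$, $|J|\le U_kE$ during stage $k$. Let $u$ be the sum of the solutions above over the polytopes on which $E>0$. They live on disjoint sets, so $u$ is a weak solution. Its pressure lies in $L^2$ for a.e.\ $t$, and so equals $R_iR_j(u_iu_j)$. Summing \eqref{flux} gives the local energy equality.

During stage $k$ we have $|u|\le CU_k$, so $u\in L^rL^\infty$ by \eqref{sum}. Each summand is divergence-free with compact support, so its spatial integral vanishes. Thus $\int_Q|u(t)|^2dx=\mu(Q)$ for a.e.\ $t$ in stage $k$ and every dyadic cube $Q$ of side $\ell_k$. It follows that $u\in L^\infty L^2$ and $\E_T=\mu$. This proves (a).

\subsection{Case of regular solutions}

Fix a nonnegative $\phi\in C_0^\infty(B_1)$ of integral $1$. Put $\phi_\ell=\ell^{-N}\phi(\cdot/\ell)$ and
\[
W(\mu,\ell,\la)=\sqrt{2\,\mu*\phi_\ell}\,\cos(2\pi\la x_2)\,e_1 .
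\]
Let $\PP$ be the Leray projection. A divergence-free field $u$ solves the Euler equations with the force $f=\PP(u_t+u\cdot\n u)$. We may subtract any gradient when estimating $\|f\|_2$. One stage is provided by the next lemma.

\begin{lemma}\label{l:stage}
There are constants $C_0,C$, depending only on $N\ge3$, with the following property. Let $0<\e\le\frac12$, $K=\e^{-C_0}$ and $K\le\la\le\la'\le\la/\e$. Let $\mu\neq0$ have compact support $S$, with $\omega_\mu(1)\le1$, and suppose $M=|S_4|$ satisfies $\log M\le1/\e$. Then there is a continuous, piecewise smooth, divergence-free path $u:[0,T_1]\to H^\infty$, with $T_1\le N+1$, such that
\begin{gather*}
\|u(0)-W(\mu,1,\la)\|_2+\|f\|_{L^1L^2}+\|u(T_1)-W(\mu,\tfrac12,\la')\|_2\le C\e M^{1/2},\\
\|u(t)\|_\infty\le K,\qquad\|\Delta u(t)\|_2\le K\la^2M^{1/2}.
\end{gather*}
Moreover, $\|u(t)\|_\infty\le C$ outside a set of times of measure $K/\la$.
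\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:suff}(b)]
First suppose that $\mu$ has compact support $S$ and $I_r(\mu)<\infty$. Take
\[
\e_k=2^{-Nk},\qquad K_k=\e_k^{-C_0},\qquad\la_k=K_k^{r+1},\qquad\la_k'=2\la_{k+1}.
\]
For large $k$ the lemma applies to the measure $A\mapsto U_k^{-2}\ell_k^{-N}\mu(\ell_kA)$. Rescale the resulting path to $U_ku(U_kt/\ell_k,x/\ell_k)$. It leads approximately from $W_k=W(\mu,\ell_k,\la_k/\ell_k)$ to $W_{k+1}$, in time at most $C\ell_k/U_k$. The sum of its two end errors and $\|f\|_{L^1L^2}$ is at most
\begin{equation}\label{cost}
C\e_kU_k|S_{4\ell_k}|^{1/2},
\end{equation}
which is $O(2^{-Nk/2})$. Since $K_k^{r+1}\le\la_k$, this stage also satisfies
\begin{equation}\label{Lr}
\int\|u\|_\infty^r\,dt\le C\ell_kU_k^{r-1}.
\end{equation}

Run the stages $k\ge k_0$ in succession. Join them by linear interpolation over intervals so short that only $u_t$ contributes appreciably to the integrals. Near each corner, reparametrize time on a very short interval by a function with bounded derivative that is flat at the corner. This makes $u$ smooth and changes the integrals arbitrarily little. The total time $T$ is finite. By \eqref{sum} and \eqref{Lr} we have $u\in L^rL^\infty$, and $\|f\|_{L^1L^2}<\eta$ if $k_0$ is large.

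By Theorem~\ref{t:nec}, $\E_T$ exists, so it is the limit of
\[
|W_k|^2=(\mu*\phi_{\ell_k})\big(1+\cos(4\pi\la_kx_2/\ell_k)\big).
\]
This limit is $\mu$, because $\|\n(\mu*\phi_{\ell_k})\|_1\le C/\ell_k$ and $\la_k\to\infty$.

A general $\mu\in\M_r$ is the limit in total variation of an increasing sequence of compactly supported measures $\mu^n$ with finite $I_r$. Passing to a subsequence, we may assume $\sum\|\mu^{n+1}-\mu^n\|^{1/2}<\eta/4$. Use $\mu^n$ in the stages $k_n\le k<k_{n+1}$. Here $k_n$ is so large that the lemma applies, and that the sums of \eqref{cost} and \eqref{Lr} for $\mu^n$ over $k\ge k_n$ are below $2^{-n-3}\eta$. Switching from $\mu^n$ to $\mu^{n+1}$ changes $W_k$ by at most $(2\|\mu^{n+1}-\mu^n\|)^{1/2}$ in $L^2$. The rest of the argument is unchanged.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:stage}]
Let $0\le\chi\le1$ be a cutoff equal to $1$ on $S_2$ and supported in $S_3$, with derivatives bounded independently of $S$. For $0\le t\le1$ put $\ell=1-t/2$ and
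\[
E=\mu*\phi_\ell+\e^2\chi^2,\qquad J=-\frac1{2\ell}\,\mu*(x\phi_\ell).
\]
Then $E_t+\dv J=0$ and $|J|\le E$. The functions $E,J$ and their derivatives are bounded by constants. On $S_2$ we have $E\ge\e^2$. Outside $S_1$ we have $J=0$ and $\sqrt E=\e\chi$. Replacing $\mu*\phi_\ell$ by $E$ in $W$ makes an error of at most $C\e M^{1/2}$.

We use a time step $\tau$ with $1/\tau$ an integer. Below, $O(\cdot)$ hides tame factors that are independent of $\tau$ and $\la$. We fix $1/\tau$ tame and so large that these factors, and also $2\e^{-2}$, are at most $\tau^{-1/2}$.

The flow consists of $1/\tau$ cycles. Each cycle has $N$ strokes of duration $\tau$, and consecutive strokes are separated by short resets. In cycle $i=0,1,\dots$, the letters $E,J$ denote the values at time $i\tau$. Put
\[
E^j=E-\tau\sum_{l<j}\partial_lJ_l,\qquad g_j=\PP(\partial_jE\,e_j).
\]
Then $E/2\le E^j\le2E$ and $\sum_jg_j=0$. The density $E^{N+1}$ differs from the density $E$ of the next cycle by $O(\tau^2)$, and only on $S_1$.

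If $g$ is supported in a set of measure $M$, the bound $C|x|^{-N}$ on the kernel of $\PP$ gives $\|\PP g\|_\infty\le C\|g\|_{C^1}\log(2+M)$. So $g_j$ is tame. Also $\|g_j\|_{H^2}\le CM^{1/2}$.

\emph{Step 1: the profile.} Brackets denote the mean over $\theta\in\T$. For stroke $j$ let $s=\frac43J_j(2E^j)^{-3/2}$, extended by zero outside $S_1$. Put $q=s/\sqrt{1+s^2}$ and
\[
F(x,\theta)=\sqrt{2E^j(1-q^2)}\,\sum_{n\ge1}q^{n-1}\cos2\pi n\theta .
\]
This function is tame. The identity $\av{(\sum a_n\cos2\pi n\theta)^3}=\frac34\sum_{m,n}a_ma_na_{m+n}$ gives
\begin{equation}\label{moments}
\av F=0,\qquad\av{F^2}=E^j,\qquad\av{F^3}=J_j .
\end{equation}
Moreover, $|F|\le2\sqrt{2E^j(1+s^2)}\le C$, because $|J|\le E$.

Let $\mathcal F$ be the mean-zero primitive of $F$ in $\theta$, and put $B=F\partial_jF-F_\theta\,\partial_j\mathcal F$. Integration by parts in $\theta$ yields
\begin{equation}\label{B}
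\av B=\partial_jE^j,\qquad2\av{FB}=\partial_jJ_j .
\end{equation}
Outside $S_1$ the profile is a pure cosine, and there $B=\av B$.

\emph{Step 2: a stroke.} For $0\le t\le\tau$ put $\bar u=-\tau\sum_{l<j}g_l-tg_j$. This field is $O(\tau)$, and it vanishes at both ends of each cycle. Fix an index $k\ne j$. Let $\vartheta$ solve $\vartheta_t+\bar u\cdot\n\vartheta=0$ with $\vartheta(0)=x_k$. Then $\n\vartheta-e_k$ and its first two spatial derivatives are $O(\tau^2)$, and $\n\vartheta_t=O(\tau)$.

Write $\n^\perp=e_j\partial_k-e_k\partial_j$ and $\zeta=\n^\perp\vartheta=e_j+O(\tau^2)$. Let $\psi(t,x,\theta)$ be the mean-zero primitive of $F-t(B-\av B)$. Define
\[
u=\bar u+\la^{-1}\n^\perp[\psi(t,x,\la\vartheta)]=\bar u+\psi_\theta\zeta+\la^{-1}\n_x^\perp\psi .
\]
This field is divergence-free, and $|u|\le C$ for $\la\ge1/\tau$. The fast phase satisfies
\[
(\partial_t+u\cdot\n)(\la\vartheta)=-\zeta\cdot\n_x\psi ,
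\]
which contains no factor $\la$. Consequently
\begin{align*}
u_t+u\cdot\n u&=-g_j+(\psi_{\theta t}+\psi_\theta\partial_j\psi_\theta-\psi_{\theta\theta}\partial_j\psi)e_j+O(\tau)\\
&=-g_j+\partial_jE\,e_j+O(\tau).
\end{align*}
The main term is a gradient. Outside $S_3$ the remainder is just $\bar u\cdot\n\bar u$. Hence $\|f\|_2=O(\tau)M^{1/2}$, and all the strokes together cost at most $C\e M^{1/2}$.

Up to $O(1/\la)$ on $S_3$, the stroke begins at $\bar u+F(x,\la x_k)e_j$ and ends at $\bar u+G(x,\la\vartheta)$, where $G=\psi_\theta\zeta$. The profile $G$ has mean zero and is orthogonal to $\n\vartheta$. By \eqref{moments} and \eqref{B}, at $t=\tau$ we have $\av{\psi_\theta^2}=E^{j+1}+O(\tau^2)$, with no error outside $S_1$. Since $E\ge\e^2$ on $S_1$,
\begin{equation}\label{match}
\av{|G|^2}^{1/2}=\sqrt{E^{j+1}}+O(\tau^2).
\end{equation}

\emph{Step 3: a reset.} With $\bar u$ frozen, we must pass from the end state $\bar u+G_0(x,\la\vartheta_0)$ of one stroke to the initial state $\bar u+G_1(x,\la\vartheta_1)$ of the next. We also put a reset at the very beginning and at the very end, to match the cosine waves. In the last one, $\vartheta_1=(\la'/\la)x_2$.

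In every case \eqref{match} shows that, at each $x$, the $L^2(\T)$ norms of the two profiles differ by at most $\e_1=\tau^{3/2}$. So the profiles $G_i(x,\cdot)$ and the wave vectors $\n\vartheta_i(x)$ satisfy the hypotheses of Theorem~\ref{t:trans} with $\e_1$ in place of $\e$. Let $K_1$ and $t_*$ be the size and duration given by that theorem. They are tame and independent of $\la$. Choose a tame $L\ge8K_1$ with $K_1^3L^{-1/2}\le\e_1$.

Take the cubes $Q$ of a grid of side $L/\la$ that meet $S_3$, and let $x_Q$ be their centers. For large $\la$ they lie in $S_4$. In the variable $y=\la x$ define the parallel flows
\[
v_{i,Q}(y)=G_i\big(x_Q,\ \la\vartheta_i(x_Q)+\n\vartheta_i(x_Q)\cdot(y-\la x_Q)\big).
\]
On $Q$ they approximate $G_i(x,\la\vartheta_i)$ to within $O(L^2/\la)$. Let $\Psi_Q,p_Q$ be the transition from $v_{0,Q}$ to $v_{1,Q}(\cdot+t_*\bar u(x_Q))$, and let $f_Q$ be its force. A tilde will denote evaluation at $(s,y-s\bar u(x_Q))$. With the cutoffs of (R4) for the cubes $\la Q$, put
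\[
u=\bar u(x)+\sum_Q\dv_y(\chi_Q\tilde\Psi_Q)(\la t,\la x),\qquad p=\sum_Q(\chi_Q\tilde p_Q)(\la t,\la x),
\]
for $0\le t\le t_*/\la$.

We have $|\bar u|,|\n\bar u|\le1$, and $|\bar u-\bar u(x_Q)|\le CL/\la$ on $Q$. Apart from the term $\bar u\cdot\n\bar u$, the force is supported in the cubes. Where $\chi_Q=1$, it equals $\la\tilde f_Q$ up to an error $CK_1L$. On the remaining fraction $C/L$ of each cube it is bounded by $C\la K_1^2$. The cost of a transition has the supremum over the family inside the time integral, so we may sum over $Q$. The force and the two end errors of a reset total at most
\[
\big(C\e_1+CK_1^3L^{-1/2}+O(K_1^2L^2/\la)\big)M^{1/2}\le C\e_1M^{1/2},
\]
once $\la$ exceeds a tame bound.

\emph{Step 4: assembly.} In all strokes and resets, $\|u\|_\infty$ is tame, and $\|\n^nu\|_2$ is at most a tame multiple of $\la^nM^{1/2}$ for $n=1,2$. These tame bounds do not depend on $\la$. Join consecutive pieces by linear interpolation over a time $\la^{-2}$. There $u_t$ costs no more than the end errors already counted, and $u\cdot\n u$ costs a tame multiple of $M^{1/2}/\la$.

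There are $N/\tau+1$ resets, so their total cost is at most $C\tau^{1/2}M^{1/2}\le C\e M^{1/2}$. The resets and junctions together last a tame multiple of $1/\la$. All the assertions follow if $C_0$ is large enough.
\end{proof}

\subsection{Cantor measures}

Let $0\le d<N$ and $\gamma\in\R$, with $\gamma\ge0$ if $d=0$. Starting from the unit cube, at each dyadic generation keep either all the children of every cube or one child of every cube. We can arrange that the number of cubes in generation $k\ge1$ is $n_k\approx2^{dk}k^\gamma$, because the ratio of consecutive terms of this sequence eventually lies in $[1,2^N]$.

Let $S$ be the limit set and $\mu_{d,\gamma}$ its natural probability measure. For $d=\gamma=0$ we take the Dirac mass $\delta_0$. Then $\omega_\mu(\ell_k)\approx1/n_k$ and $|S_{4\ell_k}|\le Cn_k\ell_k^N$. So $S$ has dimension $d$, the measure vanishes on sets of smaller dimension, and
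\begin{equation}\label{cantor}
U_k^2\approx2^{(N-d)k}k^{-\gamma},\qquad U_k^2|S_{4\ell_k}|\le C .
\end{equation}
If $d=N-\frac2{r-1}$ and $\gamma=\frac4{r-1}$, then $\ell_kU_k^{r-1}\approx k^{-2}$, so $I_r$ is finite. Also, $I_r(\delta_0)<\infty$ exactly when $r<1+\frac2N$. We have proved the following.

\begin{corollary}
In each of the two classes of Theorem~\ref{t:suff}, there is a solution in $L^rL^\infty$ with $d_T=N-\frac2{r-1}$ if $r\ge1+\frac2N$, and one with $\E_T=\delta_0$ if $r<1+\frac2N$.
\end{corollary}

\section{The Navier--Stokes system}

Let $\nu>0$. If $u\in L^2L^\infty(\R^N)$, then $u\in L^2H^1$ and $u_t\in L^2H^{-1}+L^1L^2$. So $u$ is continuous in $L^2$ up to time $T$, and no energy concentrates. The remaining range $r<2$ is covered by Theorem~\ref{t:nec}. The dimension bound is optimal throughout this range.

\begin{theorem}\label{t:ns}
Let $N\ge3$, $\nu>0$ and $\eta>0$. For each of the following properties there is a solution $u\in C^\infty([0,T);H^\infty)$ of \eqref{nse} that has it, with $\|f\|_{L^1L^2}<\eta$, and with $\|u(t)\|_2\to1$ and $u(t)\rightharpoonup0$ as $t\to T$.
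\begin{itemize}
\item[(a)] $\E_T=\delta_0$, and $u\in L^rL^\infty$ for all $r<1+\frac2N$.
\item[(b)] For a given $r\in[1+\frac2N,2)$, $u\in L^rL^\infty$ and $d_T=N-\frac2{r-1}$.
\item[(c)] $d_T=N-2$, and $\|u(t)\|_\infty\le C(T-t)^{-1/2}|\log(T-t)|^{C}$.
\end{itemize}
\end{theorem}

\begin{proof}
Repeat the proof of Theorem~\ref{t:suff}(b) for $\mu=\mu_{d,\gamma}$, now with
\[
\e_k=k^{-2},\qquad K_k=k^{2C_0},\qquad\la_k=K_k^3,\qquad\la_k'=2\la_{k+1}.
\]
Lemma~\ref{l:stage} applies for large $k$, since $\log M\le Ck$ and $\la_k'/\la_k\to2$. By \eqref{cantor}, the cost \eqref{cost} is at most $Ck^{-2}$. Estimate \eqref{Lr} holds for all $r\le2$.

The same field $u$ solves \eqref{nse} once we add $-\nu\Delta u$ to the force. By Lemma~\ref{l:stage} and \eqref{cantor}, stage $k$ contributes
\begin{equation}\label{visc}
\nu\int\|\Delta u\|_2\,dt\le\frac{C\nu K_k\la_k^2}{U_k\ell_k}\le C\nu\,k^{14C_0+\gamma/2}\,2^{-(N-2-d)k/2}.
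\end{equation}

For (a) take $d=\gamma=0$. For (b) take $d=N-\frac2{r-1}$ and $\gamma=\frac4{r-1}$. In both cases $d<N-2$, so \eqref{visc} is summable. For (c) take $d=N-2$ and $\gamma=-28C_0-4$, so that \eqref{visc} is again summable. In this case, during stage $k$ we have $T-t\le C4^{-k}$ and $\|u(t)\|_\infty\le K_kU_k\le Ck^C2^k$. This gives the stated rate.

In each case the force is smaller than $\eta$ if we start at a large $k_0$. As before, $\E_T=\mu$ and $\|u(t)\|_2\to1$. Any weak limit $v$ of $u(t)$ satisfies $|v|^2dx\le\mu$. Since $\mu$ is singular, $v=0$.
\end{proof}

Extend $u$ and $f$ by zero for $t\ge T$. The result is a Leray--Hopf solution whose energy jumps to zero at time $T$. In case (c), interpolation with $L^\infty L^2$ gives the following.

\begin{corollary}
The three-dimensional Navier--Stokes system has a Leray--Hopf solution, with an arbitrarily small force in $L^1L^2$, that is smooth before time $T$ and violates the energy equality at $T$. It belongs to $L^qL^p$ for all $p\ge2$, $q\geq 1$ with $\frac2q+\frac2p>1$.
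\end{corollary}

Thus, for forces in $L^1L^2$, neither exponent in the classical $L^4L^4$ criterion for the energy equality can be lowered.

\end{document}
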